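\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Fmin{F_{\min}}

\title{Boundedness of moment maps for\\ semi-simple group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the moment map of a Hamiltonian action of a compact semi-simple group on a closed monotone symplectic manifold is bounded by an explicit constant which depends only on the dimension. Nothing is assumed about the fixed points or the Betti numbers. For maximal tori of semi-simple groups this answers a question of Konstantis, Sabatini and Zoller. If the maximal torus has isolated fixed points, it follows that dimension and Euler characteristic leave only finitely many complex bordism classes. We also bound the asymmetry of the moment polytope for arbitrary torus actions. The results come from two inequalities for Chern classes which are sharp in every dimension.
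\end{abstract}

\section{Introduction}\label{intro}

By a theorem of Koll\'ar, Miyaoka and Mori the Fano manifolds of a given dimension form a bounded family (cf.\ \cite{KMM}). Two consequences can be phrased in symplectic terms. These manifolds represent finitely many complex bordism classes, and the moment maps of their semi-simple groups of automorphisms are uniformly bounded.

In this paper we study both statements for {\bf monotone} symplectic manifolds, i.e.\ for closed connected symplectic manifolds $(M,\omega)$ with $[\omega]=c_1(M)$. These do not form a bounded family. In every even dimension $\geq 12$ examples of Fine and Panov give monotone manifolds of arbitrarily large volume (cf.\ \cite{FiPa}, \cite{KSZ}).

One expects a closer resemblance to Fano manifolds in the presence of symmetry. Konstantis, Sabatini and Zoller \cite[Section 1.1]{KSZ} ask the following about monotone manifolds of a fixed dimension which carry a Hamiltonian torus action with isolated fixed points.
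\begin{itemize}
\item[(A)] Do they represent only finitely many complex bordism classes?
\item[(B)] Does the moment polytope, in suitable integral coordinates, lie in a box of explicit size?
\item[(C)] Are there explicit bounds for their Chern numbers?
\end{itemize}

We first recall what is known. For toric manifolds the answers are positive by the theory of lattice polytopes with one interior lattice point (cf.\ \cite{He}, \cite{LaZi}). Classification results cover tall complexity one spaces and six-dimensional GKM spaces (cf.\ \cite{CSS}, \cite{ChKe}). In \cite{KSZ} the three questions are answered, for a given Euler characteristic, for $\mathrm{GKM}_3$ actions. These are the actions for which any three weights at a fixed point are linearly independent. For (B) the action is also assumed to be combinatorially maximal. Some assumption of this kind is needed, since circle subgroups of a fixed torus have arbitrarily long moment images.

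We show that no further assumption is needed if the torus is a maximal torus of a semi-simple group which acts on $M$. Let
$$s_1=2,\qquad s_{j+1}=s_1\cdots s_j+1$$
be the Sylvester sequence $2,3,7,43,\ldots$

\begin{theorem}\label{main}
Let $M$ be a monotone symplectic manifold of dimension $2n$ with a Hamiltonian action of a compact connected Lie group $G$, and let $\mu$ be an equivariant moment map. Fix a maximal torus $T\subset G$. Then
$$|\langle \mu(x),\alpha^\vee\rangle|\leq 4s_n-6\qquad\text{and}\qquad |\langle\beta,\alpha^\vee\rangle|\leq 8s_n-12$$
for every coroot $\alpha^\vee$, every $x\in M$ and every weight $\beta$ of $T$ at a $T$-fixed point.

If $G$ is semi-simple of rank $r$ and acts effectively, then in suitable integral coordinates the moment polytope of $T$ is contained in $[-c,c]^r$, where $c=n(4s_n-6)$.
\end{theorem}

\noindent
This settles (B) for semi-simple groups. The fixed points need not be isolated and the bound does not involve the topology of $M$. The theorem applies, for example, to $SU(2)$, whose maximal torus is just a circle. It fails for every compact connected group which is not semi-simple, in the sense that the moment images of such a group are unbounded (see Section \ref{examples}). Concerning (A) and (C) we obtain

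\begin{theorem}\label{bordism}
Let $M$ be a monotone symplectic manifold of dimension $2n$ with a Hamiltonian action of a compact connected semi-simple group whose maximal torus has isolated fixed points. Then every Chern number of $M$ has absolute value at most
$$n^n\,(8s_n-11)^{n^2}\cdot\chi(M).$$
In particular, for given dimension and Euler characteristic these manifolds represent only finitely many complex bordism classes.
\end{theorem}

\noindent
As in \cite{KSZ} the Euler characteristic enters the statement. We do not remove this dependence, and we do not answer (A) or (C) for general tori. For smooth $SU(2)$-actions with a fixed point Dessai \cite{De} proved bordism-finiteness under a condition on the first Pontrjagin class. The step from bounded weights to bordism-finiteness is the same here as there.

For an arbitrary torus the size of the moment polytope is unbounded, but its shape is restricted. We normalize the moment map so that its value at each fixed point is minus the sum of the weights (see Lemma \ref{monotone}).

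\begin{theorem}\label{asymmetry}
Let $\Delta$ be the moment polytope of a Hamiltonian torus action on a monotone symplectic manifold of dimension $2n$. Then
$$-\Delta\subset (s_{n+1}-2)\cdot\Delta .$$
\end{theorem}

\noindent
For lattice polytopes with one interior lattice point such asymmetry bounds go back to Hensley \cite{He}, and the Sylvester constant is due to Averkov, Kr\"umpelmann and Nill \cite{AKN}. The polytopes in Theorem \ref{asymmetry} may have any number of interior lattice points.

The theorems follow from two inequalities which hold for all Hamiltonian actions, monotone or not (see Theorems \ref{circle} and \ref{su2}). To prove them we let an element run through the circle and follow the ages of the components of its fixed point set. We show that the number of components of small age cannot increase. This gives a Diophantine condition on the weights at the minimum of the moment map. For $SU(2)$ the condition is particularly strong, because every fixed point in the upper half of the moment image has $-1$ or $-2$ among its weights. The condition is then evaluated by arguments of Averkov \cite{Av} and Soundararajan \cite{So}. Recurrence of indices under iteration is a familiar tool in Hamiltonian dynamics (cf.\ \cite{GiGu}), but we need no Floer theory.

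Section \ref{ages} contains the monotonicity argument for ages. In Section \ref{torus} we apply it to circle actions and prove Theorem \ref{asymmetry}. Theorem \ref{main} is proved in Section \ref{semisimple} and Theorem \ref{bordism} in Section \ref{bordfin}. The examples in Section \ref{examples} show that the two inequalities are sharp and that the hypotheses cannot be dropped.

\section{Weights and ages}\label{ages}

In this section $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$ with a non-trivial Hamiltonian action of $S^1=\R/\Z$. The action need not be effective. The moment map $H$ satisfies $dH=-\iota_X\omega$, where $X$ generates the action. We fix an invariant compatible almost complex structure.

Let $F$ be a component of $M^{S^1}$. The {\bf weights} of $F$ are the non-zero integers $w_1,\ldots,w_k$, listed with multiplicity, by which $S^1$ acts on the normal bundle. We write
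$$\gamma(F):=w_1+\ldots+w_k ,$$
and $\gamma(p):=\gamma(F)$ for $p\in F$. In suitable coordinates near a point of $F$ one has $H=H(F)+\pi\sum w_i|z_i|^2$. So $H$ is a Morse--Bott function with even indices and coindices. It follows that exactly one fixed component has no negative weight, and exactly one has no positive weight (cf.\ \cite{At}, \cite{GuSt}). These are the minimum $\Fmin$ and the maximum of $H$.

For $\theta\in\R$ let $M^\theta$ be the fixed point set of the element $\theta \bmod 1$. Each component $Z$ of $M^\theta$ is a closed invariant symplectic submanifold. Hence $Z$, too, has a unique minimum and a unique maximum, and these are components of $M^{S^1}$. If $F\subset Z$, a weight $w$ of $F$ is tangent to $Z$ if and only if $\theta w\in\Z$.

Let $S^1$ rotate $S^2$ with weights $m>0$ and $-m$ at the poles, and let $f:S^2\to M$ be an equivariant map which sends these poles to $p$ and $q$, respectively. The localization formula (cf.\ \cite{AtBo}) gives
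\begin{equation}\label{sphere}
m\cdot\omega[f]=H(q)-H(p),\qquad m\cdot c_1(M)[f]=\gamma(p)-\gamma(q).
\end{equation}
We record two well known consequences.

\begin{lemma}\label{monotone}
Assume $M$ is monotone. Then $H+\gamma$ is constant on $M^{S^1}$, and every weight $w$ satisfies $|w|\leq\max H-\min H$.
\end{lemma}

\begin{proof}
The orbit of a path between two fixed points defines a map $f$ as above with $m=1$. So the first claim follows from (\ref{sphere}).

Let $w$ be a weight of $F$, put $m=|w|$, and let $Z$ be the component of $M^{1/m}$ which contains $F$. The action on $Z$ is non-trivial. The representation of $\Z/m\subset S^1$ on $T_xM$ is the same for all $x\in Z$. Hence the values of $\gamma$ at the minimum and at the maximum of $Z$ are congruent modulo $m$. By the first claim $\max_ZH-\min_ZH$ is a positive multiple of $m$.
\end{proof}

Let $\{t\}\in[0,1)$ denote the fractional part of $t$. For a fixed component $F$ with weights $w_1,\ldots,w_k$ put
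$$a_F(\theta):=\{\theta w_1\}+\ldots+\{\theta w_k\}.$$
The eigenvalues of $\theta$ on $T_xM$ are constant along a component $Z$ of $M^\theta$. Therefore $a_F(\theta)$ has the same value for all $F\subset Z$. We denote it by $a(Z,\theta)$. This is the {\bf age}, or degree shifting number, known from orbifold cohomology (cf.\ \cite{ChRu}). The one-sided limits of $a_F$ at $\theta$ are
\begin{align}
a_F(\theta+)&=a(Z,\theta)+\#\{\text{negative weights of $F$ tangent to $Z$}\},\label{right}\\
a_F(\theta-)&=a(Z,\theta)+\#\{\text{positive weights of $F$ tangent to $Z$}\}.\label{left}
\end{align}
All our estimates rest on the following

\begin{proposition}\label{key}
Let $K>0$. Assume that every fixed component $F$ satisfies at least one of the conditions
\begin{itemize}
\item[{\rm (i)}] $\gamma(F)\geq -K$,
\item[{\rm (ii)}] $F$ has a weight $w$ with $-K\leq w<0$.
\end{itemize}
Then
$$a_{\Fmin}(\theta)+K\theta\geq 1\qquad\text{for all }\ \theta\geq\theta_1:=\frac1{\gamma(\Fmin)+K}.$$
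\end{proposition}

\begin{proof}
The inequality is trivial for $\theta\geq 1/K$, so we work in the interval $I=(0,1/K)$. For $\theta\in I$ call a component $Z$ of $M^\theta$ {\em low} if
$$a(Z,\theta)+K\theta<1,$$
and let $\ell(\theta)$ be the number of low components. It suffices to show that $\ell(\theta)=0$ for $\theta\geq\theta_1$.

Call $\theta\in I$ {\em regular} if $\theta w\notin\Z$ for all weights $w$ of all fixed components. All but finitely many $\theta\in I$ are regular. For these $M^\theta=M^{S^1}$. On an interval of regular values $a_F$ is affine with slope $\gamma(F)$.

If $F$ satisfies (ii), then $a_F(\theta)\geq\{\theta w\}=1-\theta|w|\geq 1-K\theta$ on $I$. So a fixed component which is low at some regular value satisfies (i). For such a component $a_F(\theta)+K\theta$ is non-decreasing on every interval of regular values.

We claim that for each $\theta\in I$ and all sufficiently small $\delta>0$
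\begin{equation}\label{local}
\ell(\theta+\delta)\leq\ell(\theta)\leq\ell(\theta-\delta).
\end{equation}
We may assume that all points of $[\theta-\delta,\theta+\delta]$ other than $\theta$ are regular. Let $F$ be low at $\theta+\delta$, and let $Z$ be the component of $M^\theta$ containing $F$. By the previous paragraph $a_F(\theta+)+K\theta<1$. Formula (\ref{right}) shows that $Z$ is low and that no negative weight of $F$ is tangent to $Z$. Thus $F$ is the minimum of $Z$. In particular the assignment $F\mapsto Z$ is injective, which gives the first inequality.

Next let $Z$ be a low component of $M^\theta$ and let $F'$ be its maximum. By (\ref{left})
\begin{equation}\label{before}
a_{F'}(\theta-)+K\theta=a(Z,\theta)+K\theta<1 .
\end{equation}
Hence $F'$ is low at $\theta-\delta$ for small $\delta$. Different components $Z$ have different maxima, so the second inequality holds as well. Since (\ref{local}) holds at every point of $I$, the function $\ell$ is non-increasing.

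For $\theta$ close to $0$ we have $a_F(\theta)=\nu(F)+\theta\gamma(F)$, where $\nu(F)$ is the number of negative weights of $F$. If $F$ is low, then (i) gives $\nu(F)\leq a_F(\theta)+K\theta<1$, so $F=\Fmin$. We conclude that $\ell\leq 1$ on all of $I$.

Finally, the weights of $\Fmin$ are positive and smaller than $1/\theta_1$. Therefore
$$a_{\Fmin}(\theta)+K\theta=\theta/\theta_1\qquad\text{for }0<\theta\leq\theta_1 .$$
Suppose $M^{\theta_1}$ has a low component, and let $F'$ be its maximum. Then $F'\neq\Fmin$ by (\ref{before}), and both $F'$ and $\Fmin$ are low at $\theta_1-\delta$ for small $\delta$. This contradicts $\ell\leq1$. Hence $\ell(\theta_1)=0$, and so $\ell(\theta)=0$ for all $\theta\geq\theta_1$ in $I$.
\end{proof}

\section{Torus actions}\label{torus}

We now turn Proposition \ref{key} into a bound for the weights at the minimum.

\begin{theorem}\label{circle}
Let $M$ be a closed connected symplectic manifold of dimension $2n$ with a non-trivial Hamiltonian $S^1$-action, and let $K>0$. If $\gamma(F)\geq-K$ for all fixed components $F$, then
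$$\gamma(\Fmin)\leq(s_{n+1}-2)\cdot K .$$
\end{theorem}

\begin{proof}
By Proposition \ref{key} the $k\leq n$ weights of $\Fmin$ satisfy the hypothesis of Lemma \ref{sylvester} below with $L=K$. Hence $\gamma(\Fmin)+K\leq(s_{k+1}-1)K\leq(s_{n+1}-1)K$.
\end{proof}

The next lemma combines the product-sum inequalities of \cite{Av} with the argument of \cite{So} (cf.\ also \cite{AKN}). We include the proof because we need it for real numbers.

\begin{lemma}\label{sylvester}
Let $k\geq0$, let $v_1,\ldots,v_k,L$ be positive real numbers, and put $V=v_1+\ldots+v_k+L$. Assume that
$$\{\theta v_1\}+\ldots+\{\theta v_k\}+L\theta\geq1\qquad\text{for all }\ \theta\geq1/V .$$
Then $V\leq(s_{k+1}-1)L$.
\end{lemma}

\begin{proof}
Put $x_i=v_i/V$ and arrange $x_1\geq\ldots\geq x_k$. With $t=\theta V$ the hypothesis reads
\begin{equation}\label{floor}
t-\sum_{i=1}^k\lfloor tx_i\rfloor\geq1\qquad\text{for all }\ t\geq1 .
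\end{equation}
We first show that
\begin{equation}\label{productsum}
x_1\cdots x_j\leq 1-(x_1+\ldots+x_j)\qquad\text{for }1\leq j\leq k .
\end{equation}
Consider the symmetric convex set of all $(b_1,\ldots,b_j,b)\in\R^{j+1}$ with
$$|b_i-bx_i|<x_i\quad(1\leq i\leq j),\qquad |b-(b_1+\ldots+b_j)|<1 .$$
The determinant of these $j+1$ linear forms is $1-(x_1+\ldots+x_j)>0$. If (\ref{productsum}) fails, the set has volume greater than $2^{j+1}$. By Minkowski's theorem it then contains a non-zero integral point, and we may assume $b\geq0$. Integrality gives $b=b_1+\ldots+b_j$. If $b=0$, then all $b_i$ vanish because $x_i<1$. So $b\geq1$. Since $b_i<(b+1)x_i$, there is a $t\in[1,b+1)$ with $tx_i>b_i$ for all $i\leq j$. For this $t$ the left hand side of (\ref{floor}) is at most $t-b<1$, a contradiction.

Now put $y_i=1/s_i$. The recursion for $s_i$ gives
$$1-(y_1+\ldots+y_j)=y_1\cdots y_j=\frac1{s_{j+1}-1}.$$
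We prove $x_1+\ldots+x_j\leq y_1+\ldots+y_j$ by induction on $j$, the case $j=0$ being trivial. If $x_1\cdots x_j\geq y_1\cdots y_j$, this follows from (\ref{productsum}). Otherwise let $l\leq j$ be the largest index with $x_l\cdots x_j<y_l\cdots y_j$. By the choice of $l$ the sums $D_m=\sum_{i=l}^m\log(y_i/x_i)$ are positive for $l\leq m\leq j$. Summation by parts gives
$$\sum_{i=l}^j(y_i-x_i)\geq\sum_{i=l}^jx_i\log\frac{y_i}{x_i}=\sum_{m=l}^{j-1}(x_m-x_{m+1})D_m+x_jD_j>0 .$$
Adding the induction hypothesis for $l-1$ completes the induction. For $j=k$ we obtain $L/V=1-(x_1+\ldots+x_k)\geq1/(s_{k+1}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymmetry}]
Let $\xi$ be an element of the integral lattice of the torus $T$, and consider the circle action with moment map $H=\langle\mu,\xi\rangle$. Each of its fixed components contains a $T$-fixed point, so $H=-\gamma$ on its fixed point set. If this action is trivial, then $H=0$. Otherwise $K:=\max H$ is positive, since all weights at the maximum are negative, and $\gamma\geq-K$ on the fixed point set. In both cases Theorem \ref{circle} yields
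$$\max_{-\Delta}\,\langle\,\cdot\,,\xi\rangle=-\min H\leq(s_{n+1}-2)\max H=(s_{n+1}-2)\max_{\Delta}\,\langle\,\cdot\,,\xi\rangle .$$
By homogeneity and continuity this inequality of support functions holds for all $\xi$ in the Lie algebra of $T$.
\end{proof}

\section{Semi-simple group actions}\label{semisimple}

In this section we prove Theorem \ref{main}. Let $SU(2)$ act non-trivially on the closed connected symplectic manifold $M$ of dimension $2n$, with equivariant moment map $\mu$. Let $S^1\subset SU(2)$ be the diagonal circle, parametrized so that the standard representation has weights $\pm1$, and let $H$ be the corresponding component of $\mu$. We choose the almost complex structure $J$ to be $SU(2)$-invariant.

The circle acts non-trivially, since its conjugates cover $SU(2)$. The non-trivial element of the Weyl group permutes the fixed components and changes the signs of $H$ and of all weights. In particular $\min H=-\max H<0$.

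We call a two-dimensional orbit on which $\omega$ is non-degenerate a {\bf symplectic orbit}, and we orient it by $\omega$.

\begin{lemma}\label{root}
Let $p\in M^{S^1}$.
\begin{enumerate}
\item If $H(p)<0$, then $2$ is a weight at $p$. The orbit $O$ through $p$ is a symplectic orbit with $\omega[O]=-H(p)$ and $c_1(M)[O]=\gamma(p)$.
\item If $H(p)\geq0$, then $-1$ or $-2$ is a weight at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\mu(p)$ is fixed by $S^1$, so it vanishes if and only if $H(p)=0$.

Suppose $H(p)\neq0$. Then the stabilizer of $\mu(p)$ is $S^1$. Hence $\mu$ maps the orbit $O$ through $p$ diffeomorphically onto a coadjoint orbit, and $O\cong S^2$ is symplectic. The circle rotates $O$ with weight $2$ at the minimum of $H|_O$ and weight $-2$ at the maximum. These two points are $p$ and its image under the Weyl group. Formula (\ref{sphere}) with $m=2$ now gives the first statement. We also obtain the second statement for $H(p)>0$.

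Suppose $\mu(p)=0$. If $SU(2)$ fixes $p$, then $T_pM$ is a non-trivial unitary representation, because $M$ is connected. Every such representation has $-1$ or $-2$ as a weight. If $SU(2)$ does not fix $p$, the tangent space $E$ of the orbit is a real plane which $S^1$ rotates with speed $2$. It is isotropic because $\mu(p)=0$. Hence $E\oplus JE\cong E\otimes\C$ is a subrepresentation of $T_pM$ with weights $2$ and $-2$.
\end{proof}

The next theorem says that the orbit through the minimum can have a large Chern number only if some other orbit has a very negative one.

\begin{theorem}\label{su2}
Let $K\geq2$ and assume that $c_1(M)[O]\geq-K$ for all symplectic orbits $O$. Then the orbit $O_{\min}$ through a point of $\Fmin$ satisfies
$$c_1(M)[O_{\min}]\leq(K+2)(s_n-1)-K .$$
\end{theorem}

\begin{proof}
By Lemma \ref{root} a fixed component $F$ satisfies condition (i) of Proposition \ref{key} if $H(F)<0$, and condition (ii) if $H(F)\geq0$. By the same lemma the weights of $\Fmin$ have the form $2,v_1,\ldots,v_k$, where $k\leq n-1$. Put $L=K+2$ and
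$$V=v_1+\ldots+v_k+L=\gamma(\Fmin)+K .$$
Since $\{2\theta\}\leq2\theta$ for $\theta\geq 0$, Proposition \ref{key} gives
$$\{\theta v_1\}+\ldots+\{\theta v_k\}+L\theta\geq a_{\Fmin}(\theta)+K\theta\geq1\qquad\text{for all }\ \theta\geq1/V .$$
Lemma \ref{sylvester} implies $\gamma(\Fmin)+K\leq(s_n-1)(K+2)$. It remains to recall that $\gamma(\Fmin)=c_1(M)[O_{\min}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The coroot $\alpha^\vee$ is the restriction to $S^1$ of a homomorphism $SU(2)\to G$. The induced $SU(2)$-action has $H=\langle\mu,\alpha^\vee\rangle$. If this action is trivial, its moment map is constant and invariant, hence zero, and there is nothing to prove.

Otherwise $c_1(M)[O]=\omega[O]>0$ for every symplectic orbit. So Theorem \ref{su2} applies with $K=2$, and by Lemma \ref{root}
$$\max|H|=\omega[O_{\min}]=c_1(M)[O_{\min}]\leq4s_n-6 .$$
The integer $\langle\beta,\alpha^\vee\rangle$ is zero or a weight of the circle action. By Lemma \ref{monotone} its absolute value is at most $8s_n-12$.

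Now let $G$ be semi-simple and let the action be effective. The weights at a $T$-fixed point span the dual of the Lie algebra of $T$, so $r\leq n$. The simple coroots $\alpha_1^\vee,\ldots,\alpha_r^\vee$ generate a sublattice of finite index in the integral lattice of $T$. Hence the integral lattice has a triangular basis $e_i=\sum_{j\leq i}c_{ij}\alpha_j^\vee$ with $0\leq c_{ij}\leq1$. For this basis $|\langle\mu,e_i\rangle|\leq n(4s_n-6)$.
\end{proof}

\section{Bordism-finiteness}\label{bordfin}

We combine the bound for the weights with the localization formula. If $S^1$ acts on a closed almost complex manifold of dimension $2n$ with isolated fixed points, and $i_1+\ldots+i_m=n$, then
\begin{equation}\label{abbv}
c_{i_1}\cdots c_{i_m}[M]=\sum_{p\in M^{S^1}}\frac{\sigma_{i_1}(w_p)\cdots\sigma_{i_m}(w_p)}{\sigma_n(w_p)}
\end{equation}
(cf.\ \cite{AtBo}). Here $w_p$ is the list of weights at $p$ and $\sigma_i$ is the $i$-th elementary symmetric polynomial. The number of summands is $\chi(M)$.

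\begin{proof}[Proof of Theorem \ref{bordism}]
We pass to the universal cover of the group and discard the simple factors which act trivially. This does not change the fixed point set of the maximal torus $T$. The action now has finite kernel, so the rank $r$ is at most $n$.

Put $R=8s_n-11$ and consider the circle generated by
$$\xi=\alpha_1^\vee+R\,\alpha_2^\vee+\ldots+R^{r-1}\alpha_r^\vee .$$
Let $\beta$ be a weight at a $T$-fixed point. The integers $\langle\beta,\alpha_i^\vee\rangle$ are not all zero, and by Theorem \ref{main} their absolute values are at most $R-1$. Hence
$$0<|\langle\beta,\xi\rangle|<R^n .$$
So every $T$-fixed point is an isolated fixed point of this circle. There are no other fixed components, since each of them would contain a $T$-fixed point.

We have $|\sigma_i(w_p)|\leq(nR^n)^i$ and $|\sigma_n(w_p)|\geq1$. Thus each summand in (\ref{abbv}) has absolute value at most $n^nR^{n^2}$, which proves the estimate. The last statement follows because Chern numbers are integers and determine the complex bordism class (cf.\ \cite{St}).
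\end{proof}

\section{Examples}\label{examples}

We first show that the constants in Theorems \ref{circle} and \ref{su2} cannot be improved.

\begin{proposition}\label{sharpcircle}
For every $d\geq1$ there is a smooth projective toric variety $X_d$ of complex dimension $d$ with a Hamiltonian circle action such that $\gamma(\Fmin)=s_{d+1}-2$ and $\gamma(F)=-1$ for all other fixed components $F$.
\end{proposition}

\begin{proposition}\label{sharpsu2}
For every $n\geq2$ and every integer $K\geq2$ there is a projective manifold of complex dimension $n$ with a Hamiltonian $SU(2)$-action which satisfies the hypothesis of Theorem \ref{su2} and for which equality holds.
\end{proposition}

\noindent
The construction uses a result of Singh. Put $t=s_{d+1}-1$ and
$$v=(t/s_1,\ldots,t/s_d)\in\Z^d,$$
and let $P\subset\R^d$ be the simplex with vertices $e_1,\ldots,e_d,-v$. By \cite[Section 4]{Si} it has a regular unimodular triangulation in which the origin is a vertex of every maximal simplex. The cones over these simplices form the fan of a smooth projective toric variety $X_d$. We equip $X_d$ with an invariant K\"ahler form.

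\begin{proof}[Proof of Proposition \ref{sharpcircle}]
Let $S^1$ act through $v$. Every fixed component contains a fixed point of the big torus, and such a point corresponds to a maximal cone. The weights at this point are the coordinates of $v$ in the basis formed by the generators of the cone. Their sum is $u(v)$, where $u$ is the linear form which equals $1$ on the facet of $P$ containing these generators.

The facet with vertices $e_1,\ldots,e_d$ gives a single cone. There the weights are $t/s_1,\ldots,t/s_d$. They are positive, so this point is the minimum, and their sum is $t-1=s_{d+1}-2$. Every other facet contains $-v$, so that $u(v)=-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharpsu2}]
Let $B\subset SL_2(\C)$ be the Borel subgroup for which $S^1$ has weight $2$ at the base point of $SL_2(\C)/B=\C P^1$. Let $B$ act on $X_{n-1}$ through its quotient $\C^*$ and the one-parameter subgroup $(K+2)v$. Set
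$$M=SL_2(\C)\times_BX_{n-1}.$$
This is a projective manifold. Choose an $SU(2)$-invariant K\"ahler form and add a large multiple of the pullback of the invariant area form of $\C P^1$. Then $H<0$ on the fibre over the base point.

Every symplectic orbit passes through an $S^1$-fixed point of this fibre. By Lemma \ref{root} and Proposition \ref{sharpcircle} the orbit through the minimum has Chern number
$$2+(K+2)(s_n-2)=(K+2)(s_n-1)-K ,$$
and all other symplectic orbits have Chern number $2-(K+2)=-K$.
\end{proof}

These manifolds are not monotone. In the monotone case the bound $4s_n-6$ is attained for $n=1$ by $\C P^1$ and for $n=2$ by $\C P^2$ with the irreducible action of $SU(2)$. We do not know the optimal constant for $n\geq3$.

We close with two examples concerning the hypotheses. First, the circle action $[z_0:\lambda z_1:\lambda^kz_2]$ on the monotone $\C P^2$ has three fixed points for $k\geq2$, and its moment image has length $3k$. A compact connected group which is not semi-simple maps onto $S^1$. So the moment images of such a group on monotone manifolds are unbounded.

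Second, $SU(3)$ acts on the projective bundle $P(\mathcal O\oplus\mathcal O(k))\to\C P^2$. For $k\geq1$ its maximal torus has six isolated fixed points, while $c_1^3=54+2k^2$. Thus Theorem \ref{bordism} fails without monotonicity.

\end{document}
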